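# The Atiyah–Patodi–Singer index theorem over Banach algebras and in local cyclic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a higher Atiyah–Patodi–Singer index theorem for first order elliptic operators with coefficients in an arbitrary Banach algebra. Wahl's theorem in even dimensions is a special case. We deduce an index formula in the local cyclic homology of an arbitrary $C^*$-algebra. It needs no smooth subalgebra, pairs with every $K$-homology class, and determines the index rationally for algebras in the bootstrap class. As an application, the scalar curvature threshold in the $\ell^1$-index theorem of Wang–Xie–Yu is lowered by a factor between 4 and 16.

## Introduction

An elliptic operator over a $C^*$-algebra $\mathcal A$ has an index in $K_0(\mathcal A)$. An index formula computes the Chern character of this class, so its strength depends on the homology theory in which it is stated. De Rham homology carries little information about $\mathcal A$ itself, and one usually passes to a smooth subalgebra. Constructing one to which given cocycles extend is often the hardest part of an application.

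For manifolds with boundary, Wahl [W, Theorem 9.4] proved
$$\operatorname{ch}(\operatorname{ind}\mathcal D(A)^+)=(2\pi i)^{-n/2}\int_M\hat A(M)\operatorname{ch}(\mathcal E/S)-\eta(\mathcal D_N,A),$$
building on Lott [Lo1, Lo2], Melrose–Piazza [MP] and Leichtnam–Piazza [LP1]. Here $\mathcal D$ is a selfadjoint Dirac operator twisted by an $\mathcal A$-vector bundle. The identity holds in the Hausdorff de Rham homology of a projective limit of Banach subalgebras, each closed under holomorphic functional calculus in $\mathcal A$. Later versions for Galois coverings either keep such a subalgebra [GMP, PSZ] or assume a large spectral gap on the boundary [CWXY, WXY].

We prove two theorems which require neither.

**Theorem 6.2** is the superconnection formula over any Banach differential algebra. There is no involution and no ambient $C^*$-algebra, and the square of the principal symbol need not be scalar. The only condition at the boundary is that the perturbed boundary operator has no imaginary spectrum, which is the condition that makes the index exist. The formula holds without taking closures of commutators or exact forms.

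**Theorem 7.2** is an index formula in the local cyclic homology $HL_0(\mathcal A)$, for every unital Banach algebra $\mathcal A$. For separable $C^*$-algebras it computes the pairing of the index with every Fredholm module, with no summability condition. In the bootstrap class it determines the index up to torsion.

The main obstacle in [W] is the large time limit of the heat semigroup on $M$. Over a general Banach algebra this limit need not exist, and we do not take it. After stabilization the even-to-odd part $T$ of the operator is invertible. Adding $sT^{-1}$ to the other part adds the scalar $s$ to the square, so the limit $s\to\infty$ is elementary. The remaining ingredient is Melrose's regularized trace [Me1], used as in [MP].

For Theorem 7.2 we lift the operator to the analytic tensor algebra and apply Theorem 6.2 in degree zero. The lift is not selfadjoint, so the Banach version is needed even when $\mathcal A$ is a $C^*$-algebra. The reduction of higher index formulas to traces on tensor algebras comes from Cuntz–Quillen [CQ] and Nistor [N]. Perrot [Pe] used the analytic tensor algebra for families of spectral triples.

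In §8 we treat foliated bundles with arbitrary group and varying leafwise metric, a problem raised in the introduction of [W], and we improve the threshold of [WXY]. We work throughout with graded operators. The odd case is covered only through suspension (Remark 7.4).

### Conventions

Tensor products are graded and projective, and commutators are graded. If a function has an asymptotic expansion as $\varepsilon\to0$ in powers of $\sqrt\varepsilon$ and in $\log\varepsilon$, then $\operatorname{LIM}$ denotes its constant term.

## 1. Differential algebras and Chern character

Let $\Omega=\bigoplus_{k=0}^\mu\Omega^k$ be a unital graded Banach algebra with a bounded differential $d$, and put $B=\Omega^0$. The case $\Omega=B$, $d=0$ is allowed. Define
$$\delta:(\Omega\otimes\Omega)\oplus\Omega\to\Omega,\qquad \delta(\alpha\otimes\beta,\gamma)=[\alpha,\beta]+d\gamma .$$
We write $x\equiv y$ if $x-y=\delta w$ for some $w$, which we call a *primitive*. The Chern character
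$$\operatorname{ch}[e]=\operatorname{tr}\bigl(e\exp(-e\,de\,de)\bigr)$$
is well defined on $K_0(B)$ modulo $\equiv$, by the usual transgression formula.

The range of $\delta$ need not be closed, so limits of congruences require care. Our congruences come from $d$ or from cyclicity of the trace. In the second case, a distribution $a$ is paired with a test function $k$, both $\Omega$-valued, and
$$\int[a,k]=\delta\int a\otimes k .$$
The primitive $\int a\otimes k$ obeys the same bilinear estimates as $\int ak$. Thus the estimates that justify an integration over parameters also justify it for the primitives. The limit $t\to0$ is the one place needing a separate argument, which is given in §6.

## 2. Elliptic operators over Banach algebras

### 2.1. The geometric situation

Let $M$ be an $n$-dimensional Riemannian manifold, compact except for a cylindric end $(-1,\infty)\times N$ with coordinate $x_1$. Here $N$ is closed. Let $\mathcal E=\mathcal E^+\oplus\mathcal E^-$, where $\mathcal E^\pm=P^\pm(M\times B^p)$ for smooth idempotents $P^\pm$, and put $P=P^+\oplus P^-$. On the end we assume that $P^+=P^-$ is independent of $x_1$, so that $\mathcal E=\mathbb C^2\otimes\mathcal E^N$ there. Put
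$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.$$

Let $\mathcal D$ be an odd $B$-linear first order differential operator on $\mathcal E$ such that
$$\mathcal D=-i\sigma_1\partial_1+\sigma_2\mathcal D_N$$
on the end. This is the convention of [W]. Ellipticity means:

**(E)** At every nonzero covector, the principal symbol of $\mathcal D^2$ has spectrum in $\{\operatorname{Re}z>0\}$.

This holds for Dirac operators over any $B$, and for all formally selfadjoint elliptic operators over a $C^*$-algebra.

Fix a connection $\nabla=PdP+\gamma$ in the direction of $\Omega$. Here $\gamma$ is a smooth $\Omega^1$-valued endomorphism preserving $\mathcal E^\pm$, which on the end is pulled back from $\mathcal E^N$.

### 2.2. Operators and the regularized trace

We use pseudodifferential operators with symbols of type $(1,0)$ taking values in matrices over $\Omega$, always compressed by $P$. The symbolic calculus on smooth sections uses only submultiplicativity of the norm and is the same as in the scalar case.

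Let $\mathcal K$ be the algebra of operators with kernel in the Schwartz space of $M\times M$. Fix $\chi\in C^\infty(M)$, supported in the end and equal to 1 for large $x_1$. Let $\Psi^m$ consist of the sums
$$T=\chi T_Z\chi+T_c+K .$$
Here $K\in\mathcal K$, and $T_c$ has order $m$ and compactly supported kernel. The operator $T_Z$ on $\mathbb R\times N$ has order $m$ and is translation invariant, and its kernel decreases rapidly with all derivatives as $|x_1-y_1|\to\infty$ (cf. [Me2]).

The union $\Psi$ of the $\Psi^m$ is an algebra, with ideals $\mathcal K$ and $\mathcal I=\Psi^{-\infty}$. Fourier transformation of $T_Z$, with $-i\partial_1\mapsto\xi$, gives the multiplicative indicial family $T(\xi)\in\Psi^m(N)$. It identifies $\mathcal I/\mathcal K$ with $\mathcal S(\mathbb R,\Psi^{-\infty}(N))$.

For $\chi T_Z\chi+K\in\mathcal I$, take the suprema of the derivatives of order $\le j$ of the two kernels, with weights $(1+|x_1-y_1|)^j$ and $(1+|x_1|+|y_1|)^j$ respectively. Their sum is a norm, and convolution of the weights gives
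$$\|ST\|_j\le C_j\|S\|_j\|T\|_j,\qquad j\ge2. \tag{2.1}$$
The Neumann series shows that $1+K$ is invertible in $1+\mathcal K$ if $K\in\mathcal K$ is small enough.

The supertrace $\operatorname{Str}$ is the integral of the matrix supertrace over the diagonal and takes values in $\Omega$. Let $\phi$ be a smooth function equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Extend $\phi_\rho=\phi(x_1-\rho)$ by 1 to $M$. For $K\in\mathcal I$ we have $\operatorname{Str}(\phi_\rho K)=a\rho+b+o(1)$ as $\rho\to\infty$. Set $\overline{\operatorname{Str}}\,K=b$.

**Lemma 2.1.** *For $T\in\Psi$ and $K\in\mathcal I$,*
$$\overline{\operatorname{Str}}\,[\nabla,K]\equiv0,\qquad \overline{\operatorname{Str}}\,[T,K]\equiv\frac1{2\pi i}\int_{\mathbb R}\operatorname{Str}\bigl(\partial_\xi T(\xi)\,K(\xi)\bigr)\,d\xi .$$

*Proof.* Since $P(dP)P=0$, the pointwise supertrace of $[\nabla,K]$ is $d$ of that of $K$, plus commutators of the kernel with $P$ and $\gamma$. This gives the first assertion.

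As $\phi_\rho K\in\mathcal K$, cyclicity gives $\operatorname{Str}(\phi_\rho[T,K])\equiv\operatorname{Str}([\phi_\rho,T]K)$. The primitive has the form $a'\rho+b'+o(1)$, so we may take constant terms. As $\rho\to\infty$, only the translation invariant parts contribute to the right side. Since $\int(\phi(y+v)-\phi(y))\,dy=-v$, its limit is
$$-\int v\operatorname{Str}\bigl(T_Z(v)K_Z(-v)\bigr)\,dv .$$
Plancherel's formula gives the result. ∎

## 3. Heat semigroup and superconnection

The first proposition is the classical parametrix construction (cf. [Gi, Ch. 1], [BGV, Ch. 2]). We recall it to make clear that no adjoints are involved.

**Proposition 3.1.** *Let $H\in\Psi^2$ be a differential operator whose principal symbol has spectrum in $\{\operatorname{Re}z>0\}$ off the zero section. Let $R\in\mathcal I$.*

1. *There is a unique heat semigroup $e^{-t(H+R)}$ that is continuous from $[0,\infty)$ to $\Psi^1$ and smooth from $(0,\infty)$ to $\mathcal I$. It depends smoothly on $R$.*
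2. *The derivatives of the kernel of $e^{-tH}$ on the diagonal have asymptotic expansions in powers of $\sqrt t$ with locally determined coefficients. These may be integrated termwise in the regularized sense of §2.2.*

*The same holds on $N$.*

*Proof.* In a chart let $h_2+h_1+h_0$ be the symbol of $H$. Put $a_0=e^{-th_2}$, and solve successively by Duhamel's formula
$$(\partial_t+h_2)a_j=-\sum_{\substack{l<j\\ l+|\alpha|+2-m=j}}\frac1{\alpha!}\,\partial_\zeta^\alpha h_m\,D_x^\alpha a_l,\qquad a_j|_{t=0}=0 .$$
Holomorphic functional calculus gives $\|e^{-th_2}\|\le Ce^{-ct|\zeta|^2}$. Therefore
$$a_j(t,x,\zeta)=t^{j/2}a_j(1,x,\sqrt t\,\zeta),$$
and $a_j(1,x,\cdot)$ is a Schwartz function.

Sum asymptotically, cut off near the diagonal, and patch, translation invariantly on the end. The resulting family $K_t$ has $K_0=1$, is continuous in $\Psi^1$, and has the expansions in (2). The error $S_t=(\partial_t+H)K_t$ is $O(t^\infty)$ in $\mathcal I$.

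The family $F_t=S_t+RK_t$ is continuous in $\mathcal I$ for $t\ge0$. With $*$ denoting convolution in $t$, put
$$U=K+\sum_{k\ge1}(-1)^kK*F^{*k} .$$
By (2.1), $\|F^{*k}\|_j\le C^k/(k-1)!$ on bounded time intervals. So the series converges and solves $(\partial_t+H+R)U=0$.

The same construction solves $\partial_tU'+U'(H+R)=0$. Differentiating $U'_{t-v}U_v$ in $v$ gives $U=U'$, uniqueness, and the semigroup law. Smoothness in $R$ follows from Duhamel's formula. If $R=0$, then $U-K=O(t^\infty)$ in $\mathcal I$, which proves (2). ∎

Let $X\in\Psi$ be odd, with coefficients in $B$, and suppose $X^2=H+R$ as above. Put $\mathbb A=\nabla+X$. The operator $\mathbb A^2-X^2=[\nabla,X]+\nabla^2$ belongs to $\Psi$ and raises the degree in $\Omega$. Hence the Volterra series for $e^{-u\mathbb A^2}$ about $e^{-uX^2}$ is finite. In each term at least one heat factor has time $\ge u/(\mu+1)$, so $e^{-u\mathbb A^2}\in\mathcal I$ for $u>0$.

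If $X$ depends on a parameter $q$, Duhamel's formula and $[\mathbb A,e^{-u\mathbb A^2}]=0$ give
$$\partial_qe^{-\mathbb A^2}=-[\mathbb A,Y],\qquad Y=\int_0^1e^{-u\mathbb A^2}(\partial_qX)\,e^{-(1-u)\mathbb A^2}\,du\in\mathcal I. \tag{3.1}$$

**Lemma 3.2.** *Let $\mathbb A_t=\nabla+\sqrt t\,\mathcal D$, and form $Y_t$ with $q=t$. Then $e^{-\mathbb A_t^2}$ and $Y_t$ have expansions as in Proposition 3.1(2). The same holds on $N$ for $\nabla+\sqrt t\,\sigma_2\mathcal D_N$.*

*Proof.* Let $\varrho_t$ multiply $\Omega^k$ by $t^{-k/2}$. Then $e^{-\mathbb A_t^2}=\varrho_t(e^{-t\mathbb A_1^2})$, and Proposition 3.1 applies to the differential operator $\mathbb A_1^2$. Moreover, $-2t^{3/2}Y_t$ is $\varrho_t$ of the upper right entry of the heat operator of
$$\begin{pmatrix}\mathbb A_1^2&\mathcal D\\0&\mathbb A_1^2\end{pmatrix}.\qquad∎$$

Define the local index density
$$\omega(\mathcal D)(x)=\operatorname{LIM}_{t\to0}\operatorname{str}e^{-\mathbb A_t^2}(x,x).$$
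On the full cylinder, $e^{-\mathbb A_t^2}$ has the form $a+\sigma_2b$ with $a,b$ acting on $\mathcal E^N$. Its pointwise supertrace is zero. By locality, $\omega(\mathcal D)$ vanishes on the end.

## 4. Fredholm properties

**Definition 4.1.** A smoothing operator $A$ on $\mathcal E^N$ with coefficients in $B$ is *trivializing* if $\xi+i(\mathcal D_N+A)$ is invertible in $\Psi(N)$ for every real $\xi$.

For $L=\mathcal D_N+rA$ with $0\le r\le1$, the semigroup $e^{-tL^2}$ grows at most exponentially. Hence there is $\xi_0$ such that
$$(\xi+iL)^{-1}=(\xi-iL)\int_0^\infty e^{-t(\xi^2+L^2)}\,dt\qquad\text{for }|\xi|\ge\xi_0. \tag{4.1}$$
This inverse and its derivatives are polynomially bounded in $\xi$.

We will also consider the following condition.

**(D)** The supremum norm of the kernel of $e^{-t(\mathcal D_N+A)^2}$ tends to 0 as $t\to\infty$.

By the semigroup law, (D) holds as soon as this norm is smaller than $1/\operatorname{vol}N$ at one time. The decay is then exponential in $C^\infty$. By the formula in (4.1), (D) implies that $A$ is trivializing.

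Now let $A$ be trivializing. Choose $\kappa\in C_c^\infty(\mathbb R,[0,1])$ equal to 1 on $[-\xi_0,\xi_0]$, and put
$$R_0=\chi\,\sigma_2A\,\kappa(-i\partial_1)\,\chi\in\mathcal I .$$
The operator $T_0=(\mathcal D+R_0)^+$ has indicial family $\xi+i(\mathcal D_N+\kappa(\xi)A)$, which is invertible for every $\xi$. Invertibility of the indicial family is clearly necessary for invertibility modulo $\mathcal K$.

As in [W, §3], we record a finite rank stabilization by adding an isolated point to $M$.

**Proposition 4.2.** *There are an integer $m$ and an idempotent matrix $e$ over $B$ with the following property. Add an isolated point to $M$, with even fibre $B^m$ and odd fibre $\operatorname{Ran}e$, on which $\mathcal D=0$. Then there is an odd $R\in R_0+\mathcal K$ such that $T=(\mathcal D+R)^+$ is invertible in $\Psi$.*

*Proof.* Let $Q_0$ be a symbolic parametrix of $T_0$, and put $S=1-T_0Q_0\in\mathcal I$. The family
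$$T_0(\xi)^{-1}-Q_0(\xi)=T_0(\xi)^{-1}S(\xi)$$
is Schwartz with values in smoothing operators. Adding to $Q_0$ an element of $\mathcal I$ with this indicial family gives an inverse $Q$ of $T_0$ modulo $\mathcal K$.

Finite rank operators are dense in $\mathcal K$. So there is a product $uv$, factoring through some $B^m$, such that $T_0Q+uv$ is invertible. Then $T_1=(T_0,u)$ has the right inverse
$$Q_1=\binom Qv(T_0Q+uv)^{-1},$$
and $\Pi=1-Q_1T_1$ is an idempotent in $\mathcal K$.

Approximate $\Pi$ by a finite rank product $u'v'$ so closely that $\Pi u'v'\Pi$ has an inverse $G$ in $\Pi\mathcal K\Pi$. Put $x=\Pi u'$ and $y=v'\Pi G$. Then $xy=\Pi$, and $e=yx$ is an idempotent matrix over $B$. The operator $T=\binom{T_1}{y}$ has the inverse $(Q_1,x)$. Take $R^+=T-\mathcal D^+$ and $R^-=R_0^-$. ∎

We define
$$\operatorname{ind}\mathcal D(A)^+=[e]-[B^m]=[\operatorname{Ker}T_1]-[B^m]\in K_0(B).$$
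By Schanuel's lemma this is the usual index of an operator invertible modulo $\mathcal K$. It is natural in $B$. It is also homotopy invariant, as one sees by working over $C([0,1],B)$, and hence independent of $\chi$ and $\kappa$.

For selfadjoint data over a $C^*$-algebra it is the index of [W, §3]. Indeed, deforming $\kappa$ linearly to 1 gives a norm continuous path of operators $H^1\to L^2$ between Hilbert modules. They are Fredholm because their models on the cylinder are invertible.

## 5. The η-form

Let $A$ be trivializing. Consider parameters $t>0$, $r,\lambda\in[0,1]$ and $s\ge0$, where $s=0$ unless $r=1$. Put
$$L=\mathcal D_N+r\bigl(1-\lambda+\lambda\kappa(\xi)\bigr)A,$$
$$X(\xi)=\sqrt t\begin{pmatrix}0&\xi-iL+s(\xi+iL)^{-1}\\ \xi+iL&0\end{pmatrix}. \tag{5.1}$$
Then $X(\xi)^2=t(\xi^2+s+L^2)$. Define a one-form on the parameter space by
$$\theta(\partial_q)=-\frac1{2\pi i}\int_{\mathbb R}\operatorname{Str}\bigl(\partial_\xi X(\xi)\,Y(\xi)\bigr)\,d\xi, \tag{5.2}$$
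where $Y(\xi)$ is formed on $N$ as in (3.1).

By the finite Volterra series, the integrand and its derivatives are bounded by
$$C(1+|\xi|+s)^Ce^{-t(\xi^2+s)}, \tag{5.3}$$
locally uniformly in $t>0$.

**Lemma 5.1.** *The form $\theta$ is closed modulo $\equiv$.*

*Proof.* On a surface $U$ of parameters put $\mathbb A'=d_U+\nabla+X(\xi)$ and
$$\Theta=\int\operatorname{Str}\bigl(\partial_\xi X\,e^{-\mathbb A'^2}\bigr)\,d\xi .$$
The part of $\Theta$ of degree one on $U$ is a constant multiple of $\theta$. Since $[\mathbb A',\partial_\xi X]=\partial_\xi(\mathbb A'^2)$, cyclicity on $N$ gives
$$(d_U+d)\Theta\equiv\int\operatorname{Str}\bigl(\partial_\xi(\mathbb A'^2)e^{-\mathbb A'^2}\bigr)\,d\xi\equiv-\int\partial_\xi\operatorname{Str}e^{-\mathbb A'^2}\,d\xi=0 .$$
Take the part of degree two on $U$. The primitives satisfy (5.3). ∎

For fixed $\lambda$, let $c_\varepsilon^\lambda$ be the following path.

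1. With $r=s=0$, let $t$ run from $\varepsilon$ to 1.
2. Let $r$ run from 0 to 1.
3. Let $s$ run from 0 to $\infty$.

**Definition 5.2.** $\displaystyle\eta(\mathcal D_N,A)=-\operatorname{LIM}_{\varepsilon\to0}\int_{c_\varepsilon^0}\theta$.

The integral converges at infinity by (5.3). The expansion at zero exists by Lemma 3.2 and formula (5.5) below. The definition does not involve $\kappa$.

The family (5.1) is independent of $\lambda$ when $r=0$. So Stokes' theorem gives
$$\int_{c_\varepsilon^0}\theta\equiv\int_{c_\varepsilon^1}\theta, \tag{5.4}$$
with a primitive independent of $\varepsilon$.

To compare with [W], put $\sigma=\sigma_2$ and $\operatorname{Tr}_\sigma(a+\sigma b)=\operatorname{Tr}a$. Let $\psi:\mathbb R\to[0,1]$ be smooth, zero for $t\le1$ and one for $t\ge2$. Set
$$L_t=\mathcal D_N+\psi(t)A,\qquad \mathbb B_t=\nabla+\sqrt t\,\sigma L_t .$$

**Proposition 5.3.** *If (D) holds, then modulo the closure of the range of $\delta$,*
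$$\eta(\mathcal D_N,A)=\frac1{\sqrt\pi}\operatorname{LIM}_{\varepsilon\to0}\int_\varepsilon^\infty\operatorname{Tr}_\sigma\Bigl(\sigma\frac{d\mathbb B_t}{dt}e^{-\mathbb B_t^2}\Bigr)\,dt .$$
*The integrand decays exponentially. If $\Omega=B$, no closure is needed.*

*Proof.* For $\lambda=s=0$ we have $\nabla+X(\xi)=\mathbb B+\sqrt t\,\xi\sigma_1$, where $\mathbb B=\nabla+\sqrt t\,\sigma L$. The two summands anticommute. Let $Y^N=a+\sigma b$ be formed from $\mathbb B$ as in (3.1). Up to a term odd in $\xi$, we have $Y(\xi)=e^{-t\xi^2}Y^N$. Since $\operatorname{Str}(\sigma_1\sigma_2b)=2i\operatorname{Tr}b$,
$$\theta(\partial_q)=-\pi^{-1/2}\operatorname{Tr}_\sigma(\sigma Y^N). \tag{5.5}$$

On the quadrant $t\ge1$, $s\ge0$, with $r=1$ and $\lambda=0$, condition (D) improves (5.3) to
$$C(1+t+|\xi|+s)^Ce^{-t(\xi^2+s+c)},\qquad c>0 .$$
Apply Stokes' theorem on this quadrant and on a compact region of the $(t,r)$-plane. This replaces $c_\varepsilon^0$ by the path $r=\psi(t)$, $s=0$, $t\ge\varepsilon$.

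Finally, cyclicity replaces $Y^N$ in (5.5) by $\dot{\mathbb B}_te^{-\mathbb B_t^2}$. If $\Omega=B$, these two operators are equal for $t\le1$, so no limit of commutators occurs. ∎

## 6. The index theorem

### 6.1. Variation formula

Work on $M$ with the isolated point of Proposition 4.2, and use the Grassmannian connection at that point. Consider the path of odd operators consisting of
$$\sqrt t\,\mathcal D\quad(\varepsilon\le t\le1),\qquad \mathcal D+rR\quad(0\le r\le1),$$
$$\mathcal D+R+s\begin{pmatrix}0&T^{-1}\\0&0\end{pmatrix}\quad(0\le s<\infty). \tag{6.1}$$
Its indicial families are those of (5.1) along $c_\varepsilon^1$. On the last segment,
$$X^2=(\mathcal D+R)^2+s, \tag{6.2}$$
so §3 applies along the whole path.

**Proposition 6.1.** *Along this path, $\partial_q\overline{\operatorname{Str}}\,e^{-\mathbb A^2}\equiv\theta(\partial_q)$. The primitive decays exponentially as $s\to\infty$ and has an asymptotic expansion as $t\to0$. Furthermore, $\overline{\operatorname{Str}}\,e^{-\mathbb A^2}\to0$ as $s\to\infty$.*

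*Proof.* The congruence follows from (3.1), Lemma 2.1 and (5.2).

On the last segment, (6.2) and the finite Volterra series show that $e^{-\mathbb A^2}$ and $Y$ are $e^{-s}$ times polynomials in $s$ with coefficients in $\mathcal I$. This gives both statements about $s\to\infty$.

On the first segment, $X$ is a differential operator. The primitive from Lemma 2.1 consists of $\overline{\operatorname{Str}}\,Y_t$ and regularized integrals over the diagonal. Their integrands are tensor products of the coefficients of $\sqrt t\,\mathcal D$, $P$ and $\gamma$ with derivatives of the kernel of $Y_t$. Lemma 3.2 gives the expansion. ∎

### 6.2. The theorem

**Theorem 6.2.** *Let $\Omega$ be as in §1, let $\mathcal D$ be as in §2.1 and satisfy (E), and let $A$ be trivializing. Then*
$$\operatorname{ch}(\operatorname{ind}\mathcal D(A)^+)\equiv\int_M\omega(\mathcal D)-\eta(\mathcal D_N,A).$$
*Suppose in addition that $M$ is oriented and even-dimensional, that $\mathcal D$ is the Dirac operator of a Clifford connection $\nabla^{\mathcal E}$, and that $\nabla$ supercommutes with Clifford multiplication. Then*
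$$\int_M\omega(\mathcal D)\equiv(2\pi i)^{-n/2}\int_M\hat A(M)\operatorname{ch}(\mathcal E/S),$$
*where the relative Chern form is that of the total connection $\nabla^{\mathcal E}+\nabla$.*

*Proof.* Integrate Proposition 6.1 along the path to obtain
$$-\overline{\operatorname{Str}}\,e^{-\mathbb A_\varepsilon^2}=\int_{c_\varepsilon^1}\theta+\delta w(\varepsilon).$$
All three terms have asymptotic expansions, and so does $w(\varepsilon)$. Since $\delta$ is bounded, we may take constant terms.

On the left, $M$ contributes $-\int_M\omega(\mathcal D)$. The isolated point contributes $\operatorname{ch}[e]-m=\operatorname{ch}(\operatorname{ind}\mathcal D(A)^+)$. By (5.4), the right side is congruent to $-\eta(\mathcal D_N,A)$. This proves the first formula.

The second is the local index theorem: see [BGV, Theorem 4.1] for $\Omega=\mathbb C$ and [W, §4.3] in the presence of $\nabla$. Getzler's rescaling, used there, is a calculation with the transport equations for the heat coefficients. It uses no involution and computes the limit before a trace over the twisting bundle is taken. It therefore applies unchanged.

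For $\Omega=B$, the case needed in §7, the scalar theorem suffices. The assertion is a noncommutative polynomial identity in the jets of the twisting connection. It holds for complex matrices of every size, and hence in every algebra. ∎

**Lemma 6.3.** *Let $B$ be a $C^*$-algebra $\mathcal A$, or one of the subalgebras $\mathcal A_i$ of [W, §1.3]. If $\mathcal D_N+A$ is selfadjoint and invertible on the Hilbert $\mathcal A$-module $L^2(N,\mathcal E^N)$, then (D) holds over $B$.*

*Proof.* The smoothing operator $E=e^{-(\mathcal D_N+A)^2}$ has spectral radius less than 1 on the Hilbert module. For $B=\mathcal A_i$ we use Lott's lemma [W, Proposition 13.1]: if $K$ has a smooth $B$-valued kernel and $1-K$ is invertible on the Hilbert module, then it is invertible on $L^2(N,B^p)$. So the spectral radius is less than 1 there too. In both cases the kernel of $E\,E^kE$ decays exponentially in $k$. ∎

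Take $\Omega$ to be the truncated differential algebra over $\mathcal A_i$ used in [W], and pass to the projective limit. Then Theorem 6.2, Proposition 5.3 and Lemma 6.3 give [W, Theorem 9.4] for smoothing $A$, with the same local term and the same η-form. The constant term at $t=0$ is an ordinary limit by [W, Proposition 5.1]. A general trivializing operator in the sense of [W] is replaced by a smoothing one with the same index, as in [W, Definition 9.5].

## 7. The index theorem in local cyclic homology

### 7.1. Tensor algebras

We recall the definitions from [CQ, My, Pu]. For a Banach algebra $B$ with unitization $B^+$, put $\Omega^0B=B$ and $\Omega^kB=B^+\otimes B^{\otimes k}$. The analytic tensor algebra $\mathcal TB$ consists of the series $\sum\omega_k$ of even forms whose norms grow at most exponentially in $k$. It carries the Fedosov product
$$\alpha\circ\beta=\alpha\beta-d\alpha\,d\beta .$$
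Entire cyclic homology $HE_*(B)$ is the homology of its $X$-complex. We use two facts.

* The even part of this complex is $\mathcal TB$, and the boundary into it is $x\,dy\mapsto[x,y]$.
* The Chern character of $[e]$ is the class of $\operatorname{tr}\tilde e$, where $\tilde e$ is any idempotent lift of $e$ to $\mathcal TB$.

For a Banach algebra $\mathcal A$, the group $HL_0(\mathcal A)$ is the inductive limit of the groups $HE_0(B)$. Here $B$ runs over the Banach algebras $B\subset\mathcal A$ whose unit ball is precompact in $\mathcal A$. We call these *small*.

We need $\mathcal TB$ as a union of Banach algebras. On $\Omega^kB$ let $|\omega|$ be the infimum of $\sum\|a_0\|\|b_1\|\cdots\|b_k\|\|a_k\|$ over all representations
$$\omega=\sum a_0\,db_1\,a_1\cdots db_k\,a_k,\qquad a_j\in B^+,\ b_j\in B .$$
This norm is submultiplicative. By the Leibniz rule it differs from the projective norm by a factor of at most $2^k$. For $r\ge1$ set
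$$|\omega|_r=\sum_kr^{-k}|\omega_k|,\qquad \|\omega\|_r=|\omega|_r+|d\omega|_r .$$
Since $d(\alpha\circ\beta)=d\alpha\,\beta+\alpha\,d\beta$, we have $\|\alpha\circ\beta\|_r\le\|\alpha\|_r\|\beta\|_r$. So the even series of finite norm form a Banach algebra $\mathcal T_r$, and $\mathcal TB=\bigcup_r\mathcal T_r$.

Let $\mathcal J_r$ be the kernel of the homomorphism $\mathcal T_r\to B$. The linear inclusion $B\subset\mathcal T_r$ has norm at most 2, and
$$\|\omega\|_{r'}\le(r/r')^2\|\omega\|_r\qquad(\omega\in\mathcal J_r,\ r'\ge r). \tag{7.1}$$
Thus a bounded subset of $\mathcal J_r$ becomes arbitrarily small when $r$ is increased.

### 7.2. Lifting the operator

Let $\mathcal D$ and $A$ be defined over a unital Banach algebra $\mathcal A$, with (E) satisfied and $A$ trivializing.

**Proposition 7.1.** *There are a small $B\subset\mathcal A$, a number $r$, and lifts $\tilde P,\tilde{\mathcal D},\tilde A$ to $\mathcal T_r$ of the form required in §2.1, such that $\tilde{\mathcal D}$ satisfies (E) and $\tilde A$ is trivializing. If (D) holds, it can be arranged for the lift. A Dirac operator on $E\otimes\mathcal F$, with $E$ a complex Clifford module and $\mathcal F$ an $\mathcal A$-vector bundle, has a lift which is a Dirac operator.*

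*Proof.* *Small algebras.* Let $K$ be a compact subset of the ball of radius $\frac12$ in $\mathcal A$. The closed absolutely convex hull of $\{1\}\cup\bigcup_kK^k$ is compact and multiplicatively closed. It is therefore the unit ball of a small algebra. After scaling, we see that any small algebra can be enlarged so that a given precompact set is bounded in it.

A smooth $\mathcal A$-valued function on a compact manifold is locally a Fourier series with rapidly decreasing coefficients $a_j$. The elements $a_j/\|a_j\|^{1/2}$ tend to zero. In a small algebra where they are bounded, the $a_j$ still decrease rapidly, so the function is smooth with values in that algebra. Hence $P$, $\mathcal D$ and $A$ are defined over a small $B$.

*The lifts.* By (7.1), $P\circ P-P=-dP\,dP$ is uniformly small for large $r$. Holomorphic functional calculus gives the smooth idempotent of [CQ],
$$\tilde P=P+\sum_{k\ge1}\binom{2k}k\bigl(P-\tfrac12\bigr)(dP)^{2k}.$$
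From now on products are Fedosov products, and coefficients are lifted by $B\subset\mathcal T_r$. Put $\tilde A=\tilde PA\tilde P$. Define $\tilde{\mathcal D}$ by patching $\tilde P\mathcal D\tilde P$ in the interior with $-i\sigma_1\partial_1+\sigma_2\tilde P\mathcal D_N\tilde P$ on the end.

In the Dirac case, write the Clifford connection as the tensor product of a connection on $E$ with the Grassmannian connection of $\mathcal F$, plus a one-form $\alpha$ commuting with Clifford multiplication. Replace $P$ by $\tilde P$ and $\alpha$ by $\tilde P\alpha\tilde P$, and let $\tilde{\mathcal D}$ be the resulting Dirac operator.

*Ellipticity.* Let $h$ be the principal symbol of $\mathcal D^2$ on the unit cosphere bundle. The resolvents $g=(h+z)^{-1}$, $\operatorname{Re}z\ge0$, form a precompact set. Enlarge $B$ so that they are bounded in $B$. Then $zg=P-hg$ is bounded too. Thus $\tilde Pg\tilde P$ inverts $\tilde h+z$ on both sides, up to errors bounded in $\mathcal J_r$. By (7.1) and the Neumann series, (E) holds after increasing $r$.

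*Invertibility.* By (4.1), $\xi+i(\tilde{\mathcal D}_N+\tilde A)$ is invertible outside a compact interval. On that interval choose a smooth family of parametrices $\tilde Q(\xi)$. The inverse over $\mathcal A$ differs from the image of $\tilde Q(\xi)$ by a smooth family $G(\xi)$ of smoothing operators. Enlarge $B$ so that $G$ is defined over $B$. Then $\tilde Q+\tilde PG\tilde P$ is a two-sided inverse up to smoothing operators whose kernels are bounded in $\mathcal J_r$. Increase $r$ again.

*Decay.* Assume (D) and let $\epsilon>0$. Choose $t_0$ so that all entries of the heat kernel at time $t_0$ have $\mathcal A$-norm at most $\epsilon/2$. They form a compact set. By the first step we may enlarge $B$ so that their $B$-norms are at most $\epsilon$.

By uniqueness, the heat kernel of the lift maps to this kernel. The difference is therefore bounded in $\mathcal J_r$. For large $r$ the entries of the lifted kernel have norm at most $3\epsilon$. Taking $\epsilon$ small gives (D). ∎

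### 7.3. The theorem

Form $\omega(\tilde{\mathcal D})$ and $\eta(\tilde{\mathcal D}_N,\tilde A)$ over $\Omega=\mathcal T_r^+$, concentrated in degree zero. Both take values in $\mathcal T_r\subset\mathcal TB$, so they are analytic chains.

**Theorem 7.2.** *Let $\mathcal A$ be a unital Banach algebra, let $\mathcal D$ satisfy (E), and let $A$ be trivializing. For any lift as in Proposition 7.1, the chain $\int_M\omega(\tilde{\mathcal D})-\eta(\tilde{\mathcal D}_N,\tilde A)$ is a cycle, and*
$$\operatorname{ch}(\operatorname{ind}\mathcal D(A)^+)=\Bigl[\int_M\omega(\tilde{\mathcal D})-\eta(\tilde{\mathcal D}_N,\tilde A)\Bigr]\quad\text{in }HL_0(\mathcal A).$$
*For a Dirac lift with twisting curvature $\tilde F$, the local term may be replaced by*
$$(2\pi i)^{-n/2}\int_M\hat A(M)\operatorname{str}_{\mathcal E/S}\exp(-\tilde F).$$
*If the lift satisfies (D), the boundary term may be replaced by*
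$$\frac1{\sqrt\pi}\operatorname{LIM}_{\varepsilon\to0}\int_\varepsilon^\infty\operatorname{Tr}\Bigl(\frac{d(\sqrt t\,\tilde L_t)}{dt}\,e^{-t\tilde L_t^2}\Bigr)\,dt,\qquad \tilde L_t=\tilde{\mathcal D}_N+\psi(t)\tilde A .$$

*Proof.* Let $[\tilde e]-[m]\in K_0(\mathcal T_r^+)$ be the index of the lift. The augmentation to $\mathbb C$ sends $\tilde P$ to zero, so this class lies in $K_0(\mathcal T_r)$. By naturality its image in $K_0(\mathcal A)$ is $\operatorname{ind}\mathcal D(A)^+$. Since $\tilde e$ is an idempotent lift of its own image, the cycle $\operatorname{tr}\tilde e-m$ represents the Chern character of this index.

By Theorem 6.2, this cycle differs from the stated chain by an element of $\delta(\mathcal T_r\otimes\mathcal T_r)$. Such an element is a boundary in the $X$-complex. This proves the first assertion. The two replacements follow from Theorem 6.2 and Proposition 5.3, again without closures. ∎

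For separable $C^*$-algebras there is a multiplicative Chern–Connes character from $KK$-theory to bivariant local cyclic homology. It induces an isomorphism $K_0(\mathcal A)\otimes\mathbb C\cong HL_0(\mathcal A)$ if $\mathcal A$ is in the bootstrap class, that is, $KK$-equivalent to a commutative $C^*$-algebra. See [Pu] and [My, Ch. 7]. With Lemma 6.3 we obtain:

**Corollary 7.3.** *Let $\mathcal A$ be a separable unital $C^*$-algebra and $\mathcal D$ a formally selfadjoint elliptic operator as in §2.1. Let $A$ be smoothing and selfadjoint, with $\mathcal D_N+A$ invertible. Then Theorem 7.2 holds with the heat kernel form of the η-term, and for every $x\in KK(\mathcal A,\mathbb C)$,*
$$\langle x,\operatorname{ind}\mathcal D(A)^+\rangle=\Bigl\langle\operatorname{ch}x,\ \int_M\omega(\tilde{\mathcal D})-\eta(\tilde{\mathcal D}_N,\tilde A)\Bigr\rangle .$$
*If $\mathcal A$ is in the bootstrap class, the formula determines the index up to torsion.*

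No formula with values in a complex vector space can detect more of the index.

**Remark 7.4.** In [W, §11] the odd index over $\mathcal A$ is encoded by an even index on $M\times S^1$ over $C(S^1,\mathcal A)$. Corollary 7.3 applies to the latter, after smoothing the trivializing operator. We do not derive an unsuspended odd formula.

## 8. Applications

### 8.1. Foliated bundles

Let $M_\Gamma\to M$ be a Galois covering with countable group $\Gamma$, and let $\Gamma$ act on a compact metrizable space $V$. Consider a $\Gamma$-invariant family of Dirac operators on the fibres of $M_\Gamma\times V\to V$, acting on half-densities and of product form on the end. The metrics and Clifford modules may vary with the point of $V$.

Over a small open subset of $M$, the family is a differential operator with coefficients in matrices over $C(V)$. Gluing by deck transformations gives an operator over $\mathcal A=C(V)\rtimes\Gamma$, reduced or maximal. The principal symbol of its square is the positive function $v\mapsto|\zeta|^2_{g(v)}$. This is in general not a scalar, but it satisfies (E).

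Hence Corollary 7.3 applies whenever the boundary family has a trivializing operator. This removes the fixed metric required in [W]. It also removes, for these bundles, the assumptions in [LP2] that $\Gamma$ is virtually nilpotent and that the boundary operator is invertible.

For varying metrics we obtain the local term as a heat coefficient and do not evaluate it as a characteristic form. We do not treat the nontrivial equivariant fibrations over $V$ allowed in [LP2].

### 8.2. Coverings with a spectral gap

Let $\Gamma$ be finitely generated, with word length $\ell$. Let $N_\Gamma$ be the induced covering of $N$, with relatively compact fundamental domain $F$. As in [WXY], let $K_\Gamma\ge0$ and $\tau>0$ satisfy
$$\#\{g:\ell(g)\le k\}\le Ce^{K_\Gamma k},\qquad \operatorname{dist}(gx,y)\ge\tau\ell(g)-C\quad(x,y\in F).$$
For $K\ge0$ let $B=\ell^1_K(\Gamma)$, with norm $\sum|a_g|e^{K\ell(g)}$. Twist a selfadjoint Dirac operator on $M$ by the Mishchenko bundle with fibre $B$. Let $L$ be the boundary Dirac operator on $N_\Gamma$.

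**Proposition 8.1.** *If $|L|\ge\lambda_0>(K_\Gamma+2K)/(2\tau)$, then (D) holds over $\ell^1_K(\Gamma)$ with $A=0$.*

*Proof.* Choose $a$ with $(K_\Gamma+2K)/(2\tau)<a<\lambda_0$. We use Gaffney's weighted estimate [Ga]. Let $\rho$ be bounded and 1-Lipschitz, and put $v_t=e^{a\rho}e^{-tL^2}f$. Then
$$\begin{aligned}\tfrac12\partial_t\|v_t\|^2&=-\operatorname{Re}\bigl\langle Lv_t-a\,c(d\rho)v_t,\ Lv_t+a\,c(d\rho)v_t\bigr\rangle\\&\le-(\lambda_0^2-a^2)\|v_t\|^2 .\end{aligned}$$

Let $k_t$ be the heat kernel of $L^2$. Take $f=k_1(\cdot,y)$, which has Gaussian decay, and let $\rho$ increase to $\operatorname{dist}(\cdot,y)$. For $t\ge1$ and $y\in F$ we obtain
$$\int_{N_\Gamma}|k_t(z,y)|^2e^{2a\operatorname{dist}(z,y)}\,dz\le Ce^{-2(\lambda_0^2-a^2)t}.$$
The Cauchy–Schwarz inequality gives
$$\int_F\sum_g|k_t(gx,y)|e^{K\ell(g)}\,dx\le Ce^{-(\lambda_0^2-a^2)t}\Bigl(\sum_ge^{-2(a\tau-K)\ell(g)}\Bigr)^{1/2}.$$
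The last sum is finite because $2(a\tau-K)>K_\Gamma$.

Up to a constant, the left side bounds the $L^1$-norm in $x$ of the $B$-valued heat kernel. Composing with the heat operator at time one gives (D). ∎

A reduced cyclic cocycle $\varphi$ bounded by $C\exp(K\sum_j\ell(g_j))$ defines a continuous closed graded trace on the universal differential forms over $\ell^1_K(\Gamma)$. Let $K_\varphi$ be the infimum of such $K$. Theorem 6.2, Proposition 5.3 and the Lichnerowicz formula now give:

**Corollary 8.2.** *Let $M$ be spin and even-dimensional, and assume*
$$\inf_N\operatorname{scal}>\frac{(K_\Gamma+2K_\varphi)^2}{\tau^2}.$$
*Then for some $K>K_\varphi$ the $C^*$-index of the Dirac operator lifts to $K_0(\ell^1_K\Gamma)$. The integral defining Lott's higher η-form converges at infinity over $\ell^1_K(\Gamma)$, and the higher Atiyah–Patodi–Singer formula holds for $\varphi$.*

The corresponding hypothesis in [WXY] is $\inf_N\operatorname{scal}>16(K_\Gamma+K_\varphi)^2/\tau^2$. For the existence of the index in $K_0(\ell^1\Gamma)$, Proposition 8.1 lowers their bound $16K_\Gamma^2/\tau^2$ to $K_\Gamma^2/\tau^2$.
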